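\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\elim}{\mathrm{case}}
\newcommand{\type}{\;\mathrm{type}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\lbi}[3]{\mathrm{let}\;#1\;\mathrm{be}\;#2\;\mathrm{in}\;#3}

\begin{document}
\mainmatter
\title{Two Bijections\\ for Linear Logical Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Two Bijections for Linear Logical Frameworks}
\institute{}
\maketitle

\begin{abstract}
V\'ak\'ar's intuitionistic linear dependent type theory is sound and complete for strict indexed symmetric monoidal categories with comprehension, and each of its type formers corresponds to a familiar categorical structure. A simpler proof of this result is given. The rules for all eleven type formers express one of two bijections between sets of multimorphisms, and the structural rules follow from one substitution lemma. Soundness, completeness and the categorical descriptions of the type formers are then obtained without examining the connectives rule by rule. The proof allows arbitrary signatures, and models whose reindexing preserves the type formers only up to isomorphism.
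\end{abstract}

\section{Introduction}
Intuitionistic linear dependent type theory (ILDTT) lets linear types depend on intuitionistic terms. Its main result \cite[Theorems 5, 6 and 8]{V15} relates it to strict indexed symmetric monoidal categories with comprehension in two ways:
\begin{itemize}
\item[$\bullet$] these categories form a \emph{sound and complete} class of models;
\item[$\bullet$] a model \emph{supports a type former} exactly when it has a standard piece of structure, such as adjoints to reindexing for $\Sigma$, $\Pi$ and $\Id$.
\end{itemize}
A direct proof meets two obstacles.
\begin{itemize}
\item[$\bullet$] The calculus is large. Besides its structural rules, it has fifty-five logical rules and three schemes of commuting conversions.
\item[$\bullet$] The syntax is stricter than the models. Substitution commutes with $\otimes$ literally, whereas reindexing does so only up to isomorphism.
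\end{itemize}

The result is sketched in \cite{V15} and argued, one rule and one type former at a time, in the report \cite{V14}; see also \cite{V17}. Lundfall \cite{Lun} gives a similar account for a calculus with a separate sort of Cartesian types. Speight and van der Weide \cite{SW} build a formalised realizability model on his notion.

The tools for a shorter argument come from other settings, and we claim none of them as new. Multicategories replace monoidal coherence by universal properties \cite{Her,Lei}. Connectives can be specified by patterns \cite{Zei}, and in non-dependent substructural logics they have been treated uniformly by Licata, Shulman and Riley \cite{LSR} and by Shulman \cite{Shu}, whose approach is the closest to ours. The splitting in Lemma \ref{lem:split} is Hofmann's \cite{Hof95}, after B\'enabou. Partial interpretation is due to Streicher \cite{Str}. Its formulation with environments comes from work on initiality for Martin-L\"of type theory \cite{nLab,BBLM}. The view of quantifiers and equality as adjoints is Lawvere's \cite{Law}.

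Our contribution is to combine these so that each step is carried out once for all connectives. The same two bijections validate the logical rules, hold by definition in the term model, and unfold to the categorical conditions. Section \ref{sec:syn} puts ILDTT into this form. Section \ref{sec:sem} proves the three theorems, using no result of \cite{V15,V14}. Two syntactic conventions of \cite{V15} have to be made precise on the way, and Section \ref{sec:mod} shows that soundness would fail without them. Remark \ref{rem:bang} explains how we read the clause for $!$.

\section{Syntax}\label{sec:syn}
We follow the usual conventions on pre-syntax \cite{Hof97}. Expressions are taken up to $\alpha$-conversion, and term formers are annotated with the types in their rules, although we do not print these. A judgement presupposes that its context and type are well formed, an equation that its two sides are, and a logical rule that its annotations are. These presuppositions count as premises.

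\subsubsection*{Judgements}
A context $\Delta;\Xi$ has an intuitionistic region $\Delta$, in which each type may depend on earlier variables, and a linear region $\Xi$, whose types depend on $\Delta$ only. The judgements are $\vdash\Delta;\Xi\;\mathrm{ctxt}$, $\Delta;\cdot\vdash A\type$ and $\Delta;\Xi\vdash a:A$, with an equality $\equiv$ for each. The two regions use different sorts of variables.

A \emph{theory} is a selection of type formers that includes $I$ and $\otimes$, together with any well-formed declarations of base types, constants and equations. The \emph{pure calculus} has no declarations.

\subsubsection*{Structural Rules}
These fall into five groups.
\begin{enumerate}
\item The empty context is well formed, and $x:A$ may be added to either region if $\Delta;\cdot\vdash A\type$.
\item There are variables $\Delta,x:A,\Delta';\cdot\vdash x:A$ and $\Delta;y:A\vdash y:A$.
\item Weakening holds in $\Delta$. Exchange holds in $\Xi$ and, where dependency allows, in $\Delta$.
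\item Both sorts of variables admit substitution:
\[
\frac{\Delta,x:A,\Delta';\Xi\vdash\mathcal J\quad \Delta;\cdot\vdash a:A}{\Delta,\Delta'[a/x];\Xi[a/x]\vdash\mathcal J[a/x]}
\qquad
\frac{\Delta;\Xi,y:A\vdash\mathcal J\quad\Delta;\Xi'\vdash t:A}{\Delta;\Xi,\Xi'\vdash\mathcal J[t/y]}.
\]
\item Equality is an equivalence relation and a congruence for context extension, all formers and substitution. Equal contexts and types may replace each other.
\end{enumerate}

\subsubsection*{Logical Rules}
Each type former $P$ is specified by a finite list of \emph{patterns}, shown in Figure \ref{fig:pat}. Pattern $i$ has variables $\Delta_i;\Xi_i$, and either a constructor $k_i$ or a destructor $d_i$ with result type $B_i$. The type $P$ also has a context $\Theta$ of \emph{indices}, which pattern $i$ instantiates by a substitution $\theta_i$. For $\Id$, we have $\Theta=(x:A,x':A)$ and $\theta_1=[z/x,z/x']$. In all other cases $\Theta$ is empty and $\theta_i$ is weakening by $\Delta_i$.

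\begin{figure}[t]
\centering\small
\fbox{\begin{tabular}{l@{\qquad}l@{\qquad}l}
\textbf{Positive} $P$ & $\Delta_i;\Xi_i$ & $k_i$\\
$I$ & $\cdot;\cdot$ & $*$\\
$A\otimes B$ & $\cdot;y:A,y':B$ & $y\otimes y'$\\
$0$ & no patterns &\\
$A\oplus B$ & $\cdot;y:A$ \ and \ $\cdot;y:B$ & $\mathrm{inl}(y)$ \ and \ $\mathrm{inr}(y)$\\
$!A$ & $x:A;\cdot$ & $!x$\\
$\Sigma_{!x:!A}B$ & $x:A;y:B$ & $!x\otimes y$\\
$\Id_{!A}(x,x')$ & $z:A;\cdot$ & $\mathrm{refl}_{!z}$\\[5pt]
\textbf{Negative} $P$ & $\Delta_i;\Xi_i$ & $d_i:B_i$\\
$A\multimap B$ & $\cdot;y:A$ & $w(y):B$\\
$\top$ & no patterns &\\
$A\with B$ & $\cdot;\cdot$ \ and \ $\cdot;\cdot$ & $\mathrm{fst}(w):A$ \ and \ $\mathrm{snd}(w):B$\\
$\Pi_{!x:!A}B$ & $x:A;\cdot$ & $w(!x):B$
\end{tabular}}
\caption{The type formers. The parameters $A,B$ are types over $\Delta$, except that for $\Sigma$ and $\Pi$ the type $B$ lies over $\Delta,x:A$.}\label{fig:pat}
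\end{figure}

\begin{figure}[t]
\centering\small
\fbox{\parbox{.96\textwidth}{
Formation: $\Delta,\Theta;\cdot\vdash P\type$.\\[4pt]
Positive formers, where $\Delta,\Theta;\Xi,w:P\vdash e:C$:
\[
\Delta,\Delta_i;\Xi_i\vdash k_i:P[\theta_i]
\qquad
\frac{\big(\Delta,\Delta_i;\Xi[\theta_i],\Xi_i\vdash c_i:C[\theta_i]\big)_i}{\Delta,\Theta;\Xi,w:P\vdash\elim_w(c_i)_i:C}
\]
\[
(\mathrm C)\ \ \elim_w(c_j)_j[\theta_i][k_i/w]\equiv c_i
\qquad
(\eta)\ \ \elim_w\big(e[\theta_i][k_i/w]\big)_i\equiv e
\]
Negative formers, where $\Delta;\Xi\vdash e:P$:
\[
\Delta,\Delta_i;w:P,\Xi_i\vdash d_i:B_i
\qquad
\frac{\big(\Delta,\Delta_i;\Xi,\Xi_i\vdash c_i:B_i\big)_i}{\Delta;\Xi\vdash\langle c_i\rangle_i:P}
\]
\[
(\mathrm C)\ \ d_i[\langle c_j\rangle_j/w]\equiv c_i
\qquad
(\eta)\ \ \big\langle d_i[e/w]\big\rangle_i\equiv e
\]}}
\caption{The logical rules. For $\Id$, the variable $x'$ may not occur in $\Xi$.}\label{fig:rules}
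\end{figure}

Figure \ref{fig:rules} gives the rules in generic form. We call the $c_i$ \emph{branches}, $\Xi$ the \emph{side context} and $C$ the \emph{motive}. The branch $c_i$ binds $\Delta_i;\Xi_i$. Apart from the uniqueness principles treated in Lemma \ref{lem:eta}, the rules of \cite{V15} are the substitution instances of these. For example, $\elim_t(c)$ is written there as $\lbi{t}{y\otimes y'}{c}$ for $\otimes$, and $\langle c\rangle$ as $\lambda_{y:A}c$ for $\multimap$.

Normally the side variables are free in the branches, and a substitution for them enters the branches. For $0$ and $\top$ there is no branch to enter. For $\Id$ the result would be ill typed, because the branch lies over $z$. In these three cases the annotation therefore binds the side variables, with their types, and the term lists them again as arguments. Bierman \cite{Bie} treats the additive units in this way.

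Every expression is now a variable or has the form $h(\bar a;\bar t)$. The \emph{head} $h$ is a declared symbol, or a former with its annotations and branches. The intuitionistic arguments $\bar a$ instantiate its intuitionistic variables, such as $\Theta$ or $\Delta_i$. The linear arguments $\bar t$ are absent for types. We admit only expressions that are linear in the following sense.
\begin{itemize}
\item[$\bullet$] Types and intuitionistic arguments have no free linear variables.
\item[$\bullet$] A head and its linear arguments have pairwise disjoint free linear variables.
\item[$\bullet$] Each branch uses all the linear variables it binds, and all branches of a head have the same remaining ones (none, for $\Id$).
\end{itemize}
The rules preserve these conditions, and the free linear variables of a term in context $\Delta;\Xi$ are those of $\Xi$.

\subsubsection*{Some Basic Results}
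In \cite{V15}, the rule $(\eta)$ is postulated for $\Id$ and the negative formers. The other positive formers have only the special case (U) below. All positive formers have commuting conversions (CC):
\[
(\mathrm U)\ \ \elim_t(k_i)_i\equiv t,\qquad\qquad
(\mathrm{CC})\ \ K[\elim_t(c_i)_i]\equiv\elim_t(K[c_i])_i .
\]
The program context $K$ must be \emph{linear}. We take this to mean that the left side stays well typed when $t$ and its resources are replaced by a fresh linear variable $w$. For $\Id$, we read (CC) at the generic indices $x,x'$, with $\theta_1$ applied to $K$ on the right, and take substitution instances.

\begin{lemma}[Uniqueness]\label{lem:eta}
The two presentations derive the same equations.
\end{lemma}
\begin{proof}
By $(\eta)$, two terms with a linear variable $w:P$ are equal if they become equal under each $[\theta_i][k_i/w]$. For $t=w$, the two sides of (U) and of (CC) do so by (C). Substitution gives the case of general $t$.

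Conversely, let $P$ be positive and not $\Id$. Given $e$, take the linear context
\[K=\lbi{[-]\otimes *}{w\otimes u}{(\lbi{u}{*}{e})}.\]
Then $K[t]\equiv e[t/w]$ by (C), so
\[
e\equiv K[w]\equiv K[\elim_w(k_i)_i]\equiv\elim_w(K[k_i])_i\equiv\elim_w(e[k_i/w])_i.\tag*{\qed}
\]
\end{proof}

\section{Categorical Semantics}\label{sec:sem}
\begin{definition}[\cite{V15}]
A \emph{model}, or strict indexed symmetric monoidal category with comprehension, consists of:
\begin{enumerate}
\item a category $\cC$ with a terminal object;
\item a functor $\cL$ from $\cC^{op}$ to symmetric monoidal categories and strong symmetric monoidal functors, whose action we write $-\{f\}$;
\item for each $A\in\cL(\Gamma)$, a map $\bp_A:\Gamma.A\to\Gamma$ and an arrow $\bv_A:I\to A\{\bp_A\}$ that represent the functor $(f:\Gamma'\to\Gamma)\mapsto\cL(\Gamma')(I,A\{f\})$ on $\cC/\Gamma$.
\end{enumerate}
We write $\langle f,a\rangle:\Gamma'\to\Gamma.A$ for the map corresponding to $a:I\to A\{f\}$.
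\end{definition}

We use one standard consequence of Mac Lane's coherence theorem (see \cite{Her,Lei}). Taking the multimorphisms $\Xi\to B$ to be the arrows $\bigotimes\Xi\to B$ defines a functor from symmetric monoidal categories and strong symmetric monoidal functors to symmetric multicategories. So a model gives a functor from $\cC^{op}$ to symmetric multicategories. We write $\cL(\Gamma)(\Xi;B)$ for the multimorphisms, name their inputs by linear variables, and write $\circ_y$ for composition at the input $y$. Reindexing preserves these compositions strictly. A \emph{point} is a multimorphism without inputs. Comprehension refers only to points, so it makes sense for any indexed multicategory.

For $f:\Gamma'\to\Gamma$, put $\bq_{f,A}=\langle f\bp,\bv\rangle:\Gamma'.A\{f\}\to\Gamma.A$, and put $\diag_A=\langle\id,\bv\rangle:\Gamma.A\to\Gamma.A.A\{\bp\}$. A \emph{telescope} $\Theta$ over $\Gamma$ is a list of objects, each over the comprehension of the previous ones. Iterating $\bq$ gives $f.\Theta:\Gamma'.\Theta\{f\}\to\Gamma.\Theta$. A list $\bar a$ of points of the successive objects gives a section $\langle\bar a\rangle:\Gamma\to\Gamma.\Theta$. By the uniqueness in comprehension, $f.\Theta$ is functorial in $f$, commutes with the projections, preserves the points $\bv$, and satisfies
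\begin{equation}\label{eq:sec}
(f.\Theta)\circ\langle\bar a\{f\}\rangle=\langle\bar a\rangle\circ f .
\end{equation}

\subsubsection*{The Two Bijections}
An \emph{instance} $\pi$ of a former over $\Gamma$ is a choice of objects for its parameters. Figure \ref{fig:pat} then determines contexts $\Gamma.\Theta$ and $\Gamma_i=\Gamma.\Delta_i$, objects $\Xi_i$ and $B_i$ over $\Gamma_i$, and maps $\theta_i:\Gamma_i\to\Gamma.\Theta$. Each $\theta_i$ is an identity, a projection $\bp$ or a diagonal. These data commute strictly with reindexing of $\pi$.

\begin{definition}
A \emph{candidate} for $\pi$ is an object $P$ over $\Gamma.\Theta$ with multimorphisms $k_i:\Xi_i\to P\{\theta_i\}$ in the positive case, or $d_i:P\{\theta_i\},\Xi_i\to B_i$ in the negative case. It is \emph{universal} if the relevant one of the maps
\begin{align*}
\Phi:\cL(\Gamma.\Theta)(\Xi,P;C)&\longrightarrow\textstyle\prod_i\cL(\Gamma_i)(\Xi\{\theta_i\},\Xi_i;C\{\theta_i\}),
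& e&\mapsto(e\{\theta_i\}\circ_w k_i)_i,\\
\Phi:\cL(\Gamma)(\Xi;P)&\longrightarrow\textstyle\prod_i\cL(\Gamma_i)(\Xi\{\theta_i\},\Xi_i;B_i),
& e&\mapsto(d_i\circ_w e\{\theta_i\})_i
\end{align*}
is bijective for all $\Xi$ and $C$. For $\Id$, we ask this only for those $\Xi$ reindexed along $\bp:\Gamma.A.A\{\bp\}\to\Gamma.A$. A candidate is \emph{stable} if for every $f:\Gamma'\to\Gamma$ its reindexing is a universal candidate for $\pi\{f\}$.
\end{definition}

The map $\Phi$ commutes with reindexing and with composition in $\Xi$ and $C$, and hence so does its inverse. By the Yoneda lemma, two universal candidates for $\pi$ are related by a unique isomorphism of candidates. A candidate isomorphic to a universal one is universal.

A model \emph{supports} a former if the former's rules hold in it, with objects for types, multimorphisms for terms, and composition and reindexing for substitution. In keeping with \cite[Remark 1]{V15}, the formed type need commute with reindexing only up to an isomorphism that respects the term formers. The calculation of Lemma \ref{lem:eta} is equally valid in a model, so we may use Figure \ref{fig:rules}.

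\begin{lemma}[Rules as Bijections]\label{lem:bij}
A model supports a former iff each instance of it has a stable candidate.
\end{lemma}
\begin{proof}
Formation and the rule for $k_i$ or $d_i$ ask for a candidate. The remaining term rule asks for a map in the direction opposite to $\Phi$, and (C) and $(\eta)$ say that this map is inverse to $\Phi$. An inverse automatically commutes with composition, reindexing and isomorphisms of candidates. Finally, a reindexed candidate is isomorphic to the universal candidate for $\pi\{f\}$ iff it is universal.\qed
\end{proof}

\begin{lemma}[Tensors]\label{lem:tensor}
An indexed symmetric multicategory with comprehension, over a base with a terminal object, comes from a model iff all instances of $I$ and $\otimes$ have stable candidates.
\end{lemma}
\begin{proof}
In a model, the identities of $I$ and $A\otimes B$, read as a nullary and a binary multimorphism, are universal. Their reindexings differ from such identities by the invertible structure maps of $\cL(f)$.

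For the converse we argue as in \cite{Her}. Let $T$ be a bracketed tensor of the objects of $\Xi$ and copies of $I$. The constructors compose to a \emph{pure tensor} $\Xi\to T$. By induction on $T$, composing with it is a bijection from arrows $T\to C$ to multimorphisms $\Xi\to C$. Let $f\otimes g$ be the arrow sending $y\otimes y'$ to $f(y)\otimes g(y')$. Let the associator, unitors, symmetry and structure maps of $\cL(f)$ be the arrows that send pure tensor to pure tensor. They are invertible, since the pure tensors at both ends have the property just stated; for the structure maps this is stability. Each axiom of a model compares two arrows out of some $T$ that agree on its pure tensor, and so holds.\qed
\end{proof}

A choice of stable candidates $P_\pi$ is \emph{strict} if reindexing $P_\pi$ along $f$ always gives exactly the candidate $P_{\pi\{f\}}$.

\begin{lemma}[Splitting]\label{lem:split}
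Every model $(\cC,\cL)$ is contained, with its comprehension, in a model $(\cC,\cL^+)$ such that each inclusion $\cL(\Gamma)\subseteq\cL^+(\Gamma)$ is full and essentially surjective, and $\cL^+$ has a strict choice of candidates for all formers that $\cL$ supports.
\end{lemma}
We call such an $\cL^+$, with its strict choice, a \emph{splitting}. A model that already has a strict choice is its own splitting.
\begin{proof}
An object of $\cL^+(\Gamma)$ is a family\footnote{If $\cC$ is large, we form these families in a larger universe.} of objects $A_f\in\cL(\Gamma')$, for $f:\Gamma'\to\Gamma$, with isomorphisms $A_f\{g\}\cong A_{fg}$ that respect identities and composition in $g$. A multimorphism is a family of multimorphisms commuting with these isomorphisms. It is determined by its component at $\id$, which is arbitrary. Reindexing is given by $A\{f\}_g=A_{fg}$.

Identify $A\in\cL(\Gamma)$ with the family $(A\{f\})_f$. This inclusion is full and commutes with reindexing, and every family $A$ is isomorphic to $A_{\id}$. Hence $\Gamma.A:=\Gamma.A_{\id}$ is a comprehension for $\cL^+$. Isomorphic objects have isomorphic comprehensions, compatibly with $\bp$, $\bq$ and $\diag$, so replacing objects by isomorphic ones changes $\Phi$ only by bijections. We can therefore choose, for each instance $\pi$ in $\cL^+$ of a supported former, a stable candidate $P_\pi$ whose object lies in $\cL$. By Lemma \ref{lem:tensor}, $\cL^+$ is a model.

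Let $\alpha_{\pi,f}:P_{\pi\{f\}}\to P_\pi\{f.\Theta\}$ be the unique isomorphism of candidates. Uniqueness gives
\begin{equation}\label{eq:coc}
\alpha_{\pi,fg}=\alpha_{\pi,f}\{g.\Theta\}\circ\alpha_{\pi\{f\},g}.
\end{equation}
Each $h:\Gamma'\to\Gamma.\Theta$ factors uniquely as $(g.\Theta)\circ s$, with $g:\Gamma'\to\Gamma$ and $s$ a section of $\Gamma'.\Theta\{g\}\to\Gamma'$. (Except for $\Id$, simply $g=h$ and $s=\id$.) Put
\[
(Q_\pi)_h=P_{\pi\{g\}}\{s\},\qquad
(\varepsilon_\pi)_h=\alpha_{\pi,g}\{s\}:(Q_\pi)_h\longrightarrow P_\pi\{h\}.
\]
Transport the structure isomorphisms and the $k_i$ or $d_i$ of $P_\pi$ along these components. This makes $Q_\pi$ a family and a stable candidate, and $\varepsilon_\pi$ an isomorphism of candidates.

If $h=(g.\Theta)s$, then $(f.\Theta)h=(fg.\Theta)s$. So $Q_\pi\{f.\Theta\}$ and $Q_{\pi\{f\}}$ have the same components. They map isomorphically to the candidate $P_\pi\{f.\Theta\}$, by $\varepsilon_\pi\{f.\Theta\}$ and by $\alpha_{\pi,f}\circ\varepsilon_{\pi\{f\}}$ respectively. By \eqref{eq:coc}, these two isomorphisms have the same components. Both candidates are thus the same transport of $P_\pi\{f.\Theta\}$, so the choice $Q$ is strict.\qed
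\end{proof}

\subsubsection*{Soundness and Completeness}
Fix a theory, a model that supports its formers, and a splitting, whose strict choice we write $P_\pi$. Fix also a value for each declared symbol: a telescope over the terminal object, and an object or multimorphism over its comprehension. We evaluate expressions in the splitting.

An \emph{environment} $\rho$ over $\Gamma$ assigns points over $\Gamma$ to finitely many intuitionistic variables, and objects over $\Gamma$ to finitely many linear variables. It is reindexed pointwise. Given a telescope $\Theta$ over $\Gamma$ and objects $\Xi$ over $\Gamma.\Theta$, all named by fresh variables, the \emph{generic extension} $\rho^{\Theta;\Xi}$ is $\rho$ reindexed to $\Gamma.\Theta$, with the variables of $\Theta$ sent to the (reindexed) points $\bv$ and those of $\Xi$ to their objects.

We define a partial value $\sem e\rho$ by recursion on the expression $e$. For an intuitionistic variable $x$, a linear variable $y$ and a compound expression, put
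\[
\sem x\rho=\rho(x),\qquad \sem y\rho=\id_{\rho(y)},\qquad
\sem{h(\bar a;\bar t)}\rho=(\sem h\rho)\{\langle\sem{\bar a}\rho\rangle\}\circ\sem{\bar t}\rho .
\]
The composition is omitted for types. The value $\sem h\rho$ of a head lies over $\Gamma$ extended by the telescope of its intuitionistic arguments, and we record this telescope as part of the value. For a declared symbol it is the given value, reindexed to $\Gamma$. For any other head, evaluate the annotations and branches, passing to the generic extension under binders. This gives an instance $\pi$ and, where relevant, a side context, a motive and a family $c$ of multimorphisms. Free side variables take their objects from $\rho$. Then $\sem h\rho$ is $P_\pi$, $k_i$, $d_i$ or $\Phi^{-1}(c)$, according to the kind of head.

A value is defined when its constituents are defined and have the domains and codomains that these operations require. The inputs of a term's value are named by its free linear variables, and the value depends on $\rho$ only through the free variables.

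\begin{lemma}[Substitution]\label{lem:sub}
\begin{enumerate}
\item[(a)] If $\sem e\rho$ is defined, then $\sem e(\rho\{f\})=(\sem e\rho)\{f\}$.
\item[(b)] If $\sem a\rho$ is a point, then $\sem{e[a/x]}\rho=\sem e(\rho[x\mapsto\sem a\rho])$, and each side is defined if the other is.
\item[(c)] If $\sem e\rho$ has an input $y$ whose object is the codomain of $\sem t\rho$, and the two have no input name in common, then $\sem{e[t/y]}\rho=\sem e\rho\circ_y\sem t\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each part is an induction on $e$, including heads, and is immediate for variables.

(a) The reindexing of $\rho^{\Theta;\Xi}$ along $f.\Theta$ is the corresponding generic extension of $\rho\{f\}$. By induction, passing to $\rho\{f\}$ therefore reindexes all constituents of a head. It then reindexes the value of the head, because the choice $P_\pi$ is strict and $\Phi^{-1}$ commutes with reindexing. Application to arguments commutes with reindexing by \eqref{eq:sec}.

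(b) Only binders need attention. By (a), the value of $a$ in a generic extension of $\rho$ is the reindexing of $\sem a\rho$. So updating $x$ commutes with generic extension.

(c) If $y$ occurs in a linear argument, use induction and associativity. Otherwise $y$ is a side variable that is free in all branches. By induction and (a), the substitution composes the value of branch $i$ with $(\sem t\rho)\{\theta_i\}$. Now use that $\Phi^{-1}$ commutes with composition in $\Xi$.\qed
\end{proof}

Say that $\rho$ \emph{satisfies} $\Delta;\Xi$ if, for each declaration $u:A$ in it, $\sem u\rho$ is defined and has codomain $\sem A\rho$. A judgement in context $\Delta;\Xi$ is \emph{valid} if it holds at every satisfying environment, over every $\Gamma$. Here $A\type$ holds if $\sem A\rho$ is defined, $a:A$ holds if $\sem a\rho$ is defined with codomain $\sem A\rho$, and an equation holds if its sides hold and have the same value. A context, or an equation of contexts, is valid if it is so type by type, each over the preceding intuitionistic declarations.

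The splitting and the values of the symbols form an \emph{interpretation} of the theory if its declarations and equations are valid whenever their presuppositions are. For the pure calculus this condition is empty, so Lemma \ref{lem:split} provides an interpretation in every model that supports the selected formers.

\begin{theorem}[Soundness]\label{thm:sound}
Under any interpretation, every derivable judgement is valid. Consequently, a derivable $\Delta;\Xi\vdash a:A$ denotes an arrow $\sem a:\sem\Xi\to\sem A$ in $\cL(\sem\Delta)$, and likewise for contexts and types. Denotations are independent of derivations and invariant under $\equiv$. Context extension is interpreted by comprehension, the formers by stable candidates, and substitution by composition and, up to canonical isomorphism, reindexing.
\end{theorem}
\begin{proof}
Let $\Delta,\Theta;\Xi$ be a valid context and let $\rho$ satisfy $\Delta;\cdot$. Evaluating the remaining types in turn gives a generic extension $\rho^{\Theta;\Xi}$, which satisfies the whole context by (a). Conversely, any environment satisfying the whole context agrees on its variables with $\rho^{\Theta;\Xi}\{\langle\bar a\rangle\}$, where $\rho$ is its restriction to $\Delta$ and $\bar a$ lists its values on $\Theta$. By (a) again, validity can be tested at generic extensions. We now show that every rule preserves validity.

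\emph{Structural rules.} Context formation and variables are valid by definition. So are weakening and exchange, because satisfaction ignores order and passes to subcontexts. If $\rho$ satisfies $\Delta,\Delta'[a/x];\Xi[a/x]$, then $\rho[x\mapsto\sem a\rho]$ satisfies $\Delta,x:A,\Delta';\Xi$ by (b), and (b) carries the premise to the conclusion. For linear substitution, take $y$ fresh and apply (c) at $\rho[y\mapsto\sem A\rho]$. Validly equal contexts have the same satisfying environments, which gives conversion. Congruence holds for substitution by (b) and (c). It holds for formers because a value depends only on the values of its constituents at $\rho$ and its generic extensions.

\emph{Logical rules.} Let $\rho$ satisfy $\Delta;\cdot$. The premises give an instance and, where relevant, a side context and a motive. By (a) and (b), the substitution $[\theta_i]$ is interpreted at generic extensions by reindexing along the map $\theta_i$. So the values of the branches form an element of the codomain of $\Phi$, and all the heads concerned have values. A head applied to its generic variables has the value of the head itself. Indeed, for its telescope $\Theta'$, (a) shows that the only reindexing involved is along $(\bp.\Theta')\circ\langle\bar\bv\rangle=\id$, where $\bp:\Gamma.\Theta'\to\Gamma$ is the projection. This validates formation, introduction and elimination. By (c), the operations
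\[
e\mapsto(e[\theta_i][k_i/w])_i\qquad\text{and}\qquad e\mapsto(d_i[e/w])_i
\]
are interpreted by $\Phi$. Hence (C) and $(\eta)$ become $\Phi\Phi^{-1}=\id$ and $\Phi^{-1}\Phi=\id$.

\emph{Denotations.} Extend the empty environment over the terminal object generically by $\Delta;\Xi$. Let $\sem\Delta$ be the object of $\cC$ over which the result lies, and take values there. Return from $\cL^+$ to $\cL$ by fixing an isomorphic object of $\cL$ for each object of $\cL^+$. In the construction of Lemma \ref{lem:split}, this just takes components at $\id$. The stated properties follow from the definition of values and Lemma \ref{lem:sub}.\qed
\end{proof}

\begin{theorem}[Completeness]\label{thm:compl}
Every theory has an interpretation in a model in which two contexts, two types in the same context, or two terms of the same context and type have equal denotations only if they are judgementally equal. Moreover, every arrow $\sem\Xi\to\sem A$ of this model is the denotation of a term.
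\end{theorem}
\begin{proof}
Work modulo $\equiv$ and renaming. The objects of $\cC$ are the derivable contexts $\Delta;\cdot$. A map $\Delta'\to(x_1:A_1,\dots,x_n:A_n)$ is a list of terms $\Delta';\cdot\vdash a_j:A_j[a_1/x_1,\dots,a_{j-1}/x_{j-1}]$. The objects of $\cL(\Delta)$ are the types over $\Delta$, and the multimorphisms $\Xi\to A$ are the terms $\Delta;\Xi\vdash a:A$. Identities are variables, and all compositions and reindexings are substitutions. These are well typed and well defined by the structural rules, and their laws are identities between expressions.

The empty context is terminal. A map into $\Delta,x:A$ over $f$ is by definition a point of $A[f]$, so we have comprehension. Each former is a candidate, is universal by (C) and $(\eta)$, and commutes literally with substitution. By Lemma \ref{lem:tensor} we have a model, and it is its own splitting. Give each declared symbol itself as value.

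Write $e[\rho]$ for the result of substituting representatives of the points of $\rho$ into $e$, with the linear variables typed by $\rho$. We claim that whenever $\sem e\rho$ is defined, $e[\rho]$ is well formed and its class is $\sem e\rho$. This is an induction on $e$. A generic extension just adds fresh variables. The conditions for a head to have a value are, up to conversion, the premises of its rule, and that value is the class of the rule's conclusion. Applying the value to arguments is substitution.

By the claim, an environment satisfying $\Delta$ is a substitution into $\Delta$. So if the presuppositions of a declaration or equation of the theory are valid, it holds at any such environment, being there a substitution instance of an axiom. We thus have an interpretation, and by Theorem \ref{thm:sound} every derivable expression has a denotation. The generic environment of $\Delta;\Xi$ is the identity substitution, so each expression denotes its own class. Both assertions follow.\qed
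\end{proof}

\subsubsection*{Type Formers}
Let $\cI(\Gamma)$ be the full subcategory of $\cC/\Gamma$ on the projections $\bp_A$, labelled by $A$, with the pullbacks $\cI(f)(\bp_A)=\bp_{A\{f\}}$. The \emph{comprehension functor} $M_\Gamma:\cL(\Gamma)\to\cI(\Gamma)$ sends $A$ to $\bp_A$ and $t:A\to B$ to $\langle\bp_A,t\{\bp_A\}\circ\bv_A\rangle$. Under comprehension, $M_\Gamma t$ acts on points by composition with $t$. So $M_\Gamma$ is a functor and commutes with reindexing.

For a left adjoint $F\dashv-\{\theta\}$, \emph{Frobenius reciprocity} says that the canonical maps $F(Y\{\theta\}\otimes B)\to Y\otimes FB$ are invertible. Throughout, preservation of structure means invertibility of the canonical comparison maps.

\begin{theorem}[Semantic Type Formers]\label{thm:formers}
Let $(\cC,\cL)$ be a model.
\begin{enumerate}
\item It supports $\Sigma$ iff each $\cL(\bp_A)$ has a left adjoint $\Sigma_{!A}$ that satisfies Frobenius reciprocity and the Beck-Chevalley condition: the canonical maps $\Sigma_{!A\{f\}}\circ\cL(\bq_{f,A})\to\cL(f)\circ\Sigma_{!A}$ are invertible.
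\item It supports $\Pi$ iff each $\cL(\bp_A)$ has a right adjoint $\Pi_{!A}$ and the canonical maps $\cL(f)\circ\Pi_{!A}\to\Pi_{!A\{f\}}\circ\cL(\bq_{f,A})$ are invertible.
\item It supports $\multimap$ iff the fibres are closed and reindexing preserves internal homs.
\item It supports $\top$ and $\&$ iff the fibres have finite products, preserved by reindexing.
\item It supports $0$ and $\oplus$ iff the fibres have finite coproducts, preserved by reindexing and by each $Y\otimes-$.
\item If it supports $\multimap$, then it supports $!$ iff the functors $M_\Gamma$ have strong monoidal left adjoints $L_\Gamma$ that commute with reindexing. In that case $!=L_\Gamma M_\Gamma$.
\item If it supports $\multimap$, then it supports $\Id$ iff each $\cL(\diag_A)$ has a left adjoint $\Id_{!A}$ that satisfies Frobenius reciprocity and makes the canonical maps $\Id_{!A\{f\}}\circ\cL(\bq_{f,A})\to\cL(\bq_{\bq_{f,A},A\{\bp\}})\circ\Id_{!A}$ invertible. In that case the identity type is $\Id_{!A}(I)$.
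\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:bang}
In item 6, the monoidal structure on the intuitionistic side is the product of $\cC/\Gamma$. As $\cI(\Gamma)$ need not be closed under it, strong monoidality refers to the extension of $L_\Gamma$ to finite products of projections. Also, \cite{V15} writes the commutation with reindexing as an equation $L_{\Gamma'}\cI(f)=\cL(f)L_\Gamma$. The canonical comparison between these functors is the unique isomorphism of candidates ${!(A\{f\})}\to(!A)\{f\}$. It is therefore an identity exactly when the $!$-types are chosen strictly, which Lemma \ref{lem:split} always arranges in an equivalent model. So the proof covers both readings: isomorphism on both sides of the equivalence, or equality on both.
\end{remark}

\begin{proof}[of Theorem \ref{thm:formers}]
By Lemma \ref{lem:bij}, we only have to say what a stable candidate is in each case. By Lemma \ref{lem:tensor}, a side context can be replaced by a single object $Y$.

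\emph{Items 3, 4 and 5.} For $\multimap$, the bijection $\Phi$ is $\cL(\Gamma)(Y,P)\cong\cL(\Gamma)(Y\otimes A,B)$, the definition of an internal hom. For $\top$ and $\&$ it is the definition of a product. For $0$ and $\oplus$ it says that $P$ is a coproduct preserved by each $Y\otimes-$. In each case stability is preservation by reindexing.

For the other items, call $k:B\to P\{\theta\}$ a \emph{unit} if it is a universal arrow from $B$ to $\cL(\theta)$. This says that $\Phi$ is bijective for the empty side context. More generally, $\Phi$ is bijective for the side context $Y$ iff
\[
k_Y:\;Y\{\theta\}\otimes B\longrightarrow Y\{\theta\}\otimes P\{\theta\}\cong(Y\otimes P)\{\theta\}
\]
is a unit. We use two observations.
\begin{enumerate}
\item[(i)] The transpose of an arrow under an adjunction is invertible iff that arrow is a universal arrow. The Frobenius maps are the transposes of the $k_Y$, and the Beck-Chevalley maps are the transposes of reindexed units. So these conditions say respectively that each $k_Y$ is a unit and that units reindex to units.
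\item[(ii)] If $\multimap$ is supported and $k$ is a unit, then so is each $k_Y$. Indeed, since $\multimap$ is stable, currying identifies $\Phi$ for the side context $Y$ and motive $C$ with $\Phi$ for the empty side context and motive $Y\multimap C$.
\end{enumerate}

\emph{Items 1 and 2.} A candidate for $\Sigma$ is an arrow $k:B\to P\{\bp\}$. Units exist for all $B$ iff the left adjoint does. By (i), they are universal candidates iff Frobenius reciprocity holds, and then stable iff the Beck-Chevalley condition holds. A candidate $d:P\{\bp\}\to B$ for $\Pi$ is universal iff it is a counit, and stability is the dual of the second half of (i).

\emph{Item 7.} Let $k:I\to P\{\diag\}$ be stable. For $B$ over $\Gamma.A$, the object $Y=B\{\bp\}$ is an allowed side context and $Y\{\diag\}=B$. So $k_Y$ is a unit for $B$, and $\Id_{!A}(B)=B\{\bp\}\otimes P$ is the left adjoint. Reindexing $k_Y$ gives, up to isomorphism, the same construction on the reindexed candidate, which is again a unit. By (i) this is the Beck-Chevalley condition. Frobenius reciprocity follows from (ii) and (i). Conversely, under these conditions the unit of $\Id_{!A}(I)$ is a stable candidate by (i).

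\emph{Item 6.} Comprehension identifies $\cI(\Gamma)(\bp_A,MC)$ with the set of points of $C\{\bp_A\}$, naturally in $C$. A candidate for $!A$ is thus an arrow $u:\bp_A\to MP$, and $\Phi$ for the empty side context is $e\mapsto Me\circ u$. By (ii), the candidate is universal iff $u$ is a universal arrow to $M$, that is, iff it exhibits $P$ as $L\bp_A=LMA$. Reindexing the candidate pulls $u$ back. By (i), stability then says that $L$ commutes with reindexing.

It remains to see that such an $L$ is automatically strong monoidal. For $n\geq0$, the product of $\bp_{A_1},\dots,\bp_{A_n}$ in $\cC/\Gamma$ is the projection $r:\Gamma.A_1.A_2\{\bp\}.\cdots\to\Gamma$. Applying the bijections of the stable candidates $!A_j$ in turn gives
\[
\cL(\Gamma)({!A_1}\otimes\dots\otimes{!A_n},C)\;\cong\;\cL(\mathrm{dom}\,r)(I,C\{r\})\;\cong\;(\cC/\Gamma)(r,MC).
\]
So $L$ extends to these products, and the universal arrow at $r$ is the tensor of the $n$ constructors. Tensoring points makes $M$ lax monoidal. The induced oplax structure maps of $L$ are the transposes of tensors of universal arrows. We have just seen that such tensors are universal, so the maps are invertible by (i).\qed
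\end{proof}

\section{Some Discrete Models}\label{sec:mod}
For a symmetric monoidal category $\mathcal V$, the families $\cL(S)=\mathcal V^S$ form a model over $\mathrm{Set}$, with $S.A=\coprod_{s\in S}\mathcal V(I,A_s)$ \cite{V15}. Two choices of $\mathcal V$ show why the conventions of Section \ref{sec:syn} are needed.

First, let $\mathcal V$ be finite sets with disjoint union as tensor. Then $\top$ is a singleton and $\top\otimes\top$ has two elements. If side variables are not recorded, the judgement $\cdot;y:\top\vdash\langle\rangle\otimes\langle\rangle:\top\otimes\top$ has two derivations, according to which factor absorbs $y$. They denote the two different injections, so the unannotated term has no denotation independent of its derivation.

Second, let $\mathcal V$ be vector spaces. In the context $x:0;y:I$, the term $\mathrm{false}(x)$ denotes a zero map, while $\langle\mathrm{false}(x),y\rangle:I\with I$ does not. So (CC) fails for $K=\langle[-],y\rangle$, although this context contains no $!$. Our definition of a linear context excludes it, since the second component would not use $w$.

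\section{Conclusions}
The proof inspects the individual connectives in two places only: in Figure \ref{fig:pat}, and when the bijections are translated into categorical vocabulary in Theorem \ref{thm:formers}. Environments make weakening and exchange immediate, and reduce the substitution rules to Lemma \ref{lem:sub}. Commuting conversions are absorbed by Lemma \ref{lem:eta}, monoidal coherence by Lemma \ref{lem:tensor}, and the gap between substitution and reindexing by Lemma \ref{lem:split}.

The argument depends on the uniqueness rules, which make $\Phi$ a bijection and the isomorphisms \eqref{eq:coc} coherent. It therefore says nothing about intensional identity types, which also lie outside the theorem of \cite{V15}.

\end{document}
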